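\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathcal]{euscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Schatten class for Rhaly matrices]{A short proof of the Schatten class criterion for Rhaly matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47B10, 47B37, 30H25}
\keywords{Rhaly matrices; Schatten classes; discrete Fourier basis; Besov spaces.}

\begin{document}
\begin{abstract}
We give a short and elementary proof of the theorem of Bellavita, Dellepiane and Stylogiannis describing the Rhaly matrices in $\mathcal S^q(\ell^2)$, $1<q<\infty$. One invertible column operation makes every Rhaly matrix block bidiagonal, and the blocks are then estimated by summing a geometric progression. Necessity and sufficiency are obtained together, as are the criteria for boundedness and compactness.
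\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $\mathbb N=\{0,1,2,\dots\}$ and $\ell^2=\ell^2(\mathbb N)$. A complex sequence $\alpha=(\alpha_k)_{k\in\mathbb N}$ determines the Rhaly, or terraced, matrix
\[
R_\alpha=\begin{pmatrix}
\alpha_0&0&0&\cdots\\
\alpha_1&\alpha_1&0&\cdots\\
\alpha_2&\alpha_2&\alpha_2&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix},
\qquad (R_\alpha f)(k)=\alpha_k\sum_{j=0}^k f(j).
\]
Rhaly \cite{Rhaly} studied these matrices as relatives of the Ces\`aro operator, for which $\alpha_k=1/(k+1)$. Criteria for their boundedness and compactness are found in the work of Bennett \cite{Bennett} and Grosse-Erdmann \cite{GE}.

Bellavita, Dellepiane and Stylogiannis \cite{BDS} determined when $R_\alpha$ lies in the Schatten class $\mathcal S^q(\ell^2)$, $1<q<\infty$. They count singular values by means of $(\epsilon,L)$-sequences, a discrete form of the adaptive partitions of Edmunds, Evans and Harris \cite{EEH}. Their recent paper \cite{BDS2} applies the same method to factorable matrices.

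For the integral operator $f\mapsto\varphi(x)\int_0^x f$, the corresponding theorem goes back to Nowak \cite{Nowak}. The shortest earlier argument that we know is the proof of that theorem by Aleksandrov, Janson, Peller and Rochberg \cite[Theorem 3.3]{AJPR}, which adapts to matrices. It cuts the kernel into infinitely many diagonals of dyadic blocks, and it controls the main diagonal by the Krein--Matsaev theorem that triangular truncation is bounded on $\mathcal S^q$. That theorem carries the difficulty of the range $1<q<2$. Necessity comes from a separate compression argument.

The proof below needs neither adaptive partitions nor triangular truncation, and it uses no interpolation or duality. From column $j$ of $R_\alpha$ we subtract the average of columns $2j$ and $2j+1$. This operation is invertible, and it leaves essentially two direct sums of finite matrices $B_n$. The Fourier basis shows that all the $\mathcal S^q$-norms of $B_n$, $q>1$, are comparable to one explicit number $\sigma_n$. The theorem follows at once, in both directions.

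The ingredients have classical precedents. The use of dyadic blocks follows \cite{AJPR}, and the Neumann series inverting our column operation takes the place of the sum over diagonals there. The operation is a discrete form of passing from $\int_0^x$ to $\int_{x/2}^x$ by a dilation, a familiar device for Hardy's inequality; for Schatten norms of such Hardy--Steklov operators, see \cite{Ushakova}. Estimating a Schatten norm by testing on an orthonormal basis, in particular a trigonometric one, is also standard; see \cite{McCarthy} for the general inequality. Our contribution is the proof obtained by combining these devices. The statements in Section \ref{S:main} are Theorems 1.1--1.4 of \cite{BDS}.

\section{Main results}\label{S:main}

\subsection{Spaces of analytic functions and notation}
Fix $\alpha\in\ell^2$; this is no restriction, since $\alpha$ is the first column of $R_\alpha$. Put $f_\alpha(z)=\sum_k\alpha_kz^k\in H^2$ and, for $n\in\mathbb N$,
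\[
Z_n=[2^n,2^{n+1})\cap\mathbb N,\qquad
\sigma_n=\biggl(2^n\sum_{k\in Z_n}|\alpha_k|^2\biggr)^{\frac12}.
\]
For $1<q<\infty$, the Besov space $\mathcal B^{2,q}_{1/2}$ consists of the analytic functions $f$ on the unit disk with
\[
\int_0^1(1-r)^{\frac q2-1}\biggl(\int_0^{2\pi}|f'(re^{i\theta})|^2\,d\theta\biggr)^{\frac q2}r\,dr<\infty .
\]
A function $f\in H^2$ is in the mean Lipschitz space $\Lambda^2_{1/2}$ if its rotations $f_t(e^{i\theta})=f(e^{i(\theta-t)})$ satisfy $\|f_t-f\|_{L^2}=O(|t|^{1/2})$ as $t\to0$. Replacing $O$ by $o$ defines $\lambda^2_{1/2}$. The classical coefficient descriptions of these spaces, \cite[Corollary 3.2]{BSS} and \cite[Theorem 5.1]{Pavlovic}, read
\begin{equation}\label{E:spaces}
\begin{gathered}
f_\alpha\in\Lambda^2_{1/2}\iff\sigma\in\ell^\infty,\qquad
f_\alpha\in\lambda^2_{1/2}\iff\sigma_n\to0,\\
f_\alpha\in\mathcal B^{2,q}_{1/2}\iff\sigma\in\ell^q .
\end{gathered}
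\end{equation}
Here, as in \cite{BDS}, they serve only to restate the conditions on $\sigma$.

We write $\|T\|$ for the operator norm. For $0<q<\infty$, the class $\mathcal S^q=\mathcal S^q(\ell^2)$ consists of the compact operators whose singular values $s_i(T)$ satisfy $\|T\|_{\mathcal S^q}^q=\sum_i s_i(T)^q<\infty$. Thus $\|T\|\le\|T\|_{\mathcal S^q}\le\|T\|_{\mathcal S^r}$ when $r\le q$. We use two basic facts; see \cite[Chapter 1]{Zhu} for background.
\begin{enumerate}[label=(\alph*)]
\item\label{F:ideal} The bounded operators, the compact operators and $\mathcal S^q$ are ideals: each is closed under sums, and under multiplication on either side by bounded operators.
\item\label{F:sum} Suppose that finite matrices $T_n$ occupy pairwise disjoint sets of rows and pairwise disjoint sets of columns. Their direct sum is bounded exactly when $\sup_n\|T_n\|<\infty$, and compact exactly when $\|T_n\|\to0$. In the latter case its nonzero singular values are those of all the $T_n$ taken together. Hence it is in $\mathcal S^q$ exactly when $\sum_n\|T_n\|_{\mathcal S^q}^q<\infty$.
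\end{enumerate}

\subsection{Main theorems on Rhaly matrices}
The third of the following results is our main object. The other two come from the same proof.

\begin{theorem}\label{T:1}
These three conditions are equivalent: \textup{(i)} $R_\alpha$ is bounded on $\ell^2$; \textup{(ii)} $f_\alpha\in\Lambda^2_{1/2}$; \textup{(iii)} $\sup_n\sigma_n<\infty$.
\end{theorem}

\begin{theorem}\label{T:2}
These three conditions are equivalent: \textup{(i)} $R_\alpha$ is compact on $\ell^2$; \textup{(ii)} $f_\alpha\in\lambda^2_{1/2}$; \textup{(iii)} $\sigma_n\to0$.
\end{theorem}

\begin{theorem}\label{T:3}
For $1<q<\infty$, these three conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_\alpha\in\mathcal S^q(\ell^2)$;
\item $f_\alpha\in\mathcal B^{2,q}_{1/2}$;
\item $\displaystyle\sum_{n=0}^\infty\sigma_n^q=\sum_{n=0}^\infty\biggl(2^n\sum_{k=2^n}^{2^{n+1}-1}|\alpha_k|^2\biggr)^{\frac q2}<\infty$.
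\end{enumerate}
\end{theorem}

\subsection{Hadamard multipliers in weighted Dirichlet spaces}
For a complex sequence $c$, let $T_c$ be the upper triangular matrix whose column $k$ has the entry $c_k$ on the diagonal and the entry $c_k-c_{k-1}$ everywhere above it. By a theorem of Mashreghi and Ransford \cite{MR}, boundedness of $T_c$ on $\ell^2$ characterizes the series $\sum_kc_kz^k$ that are Hadamard multipliers of every superharmonically weighted Dirichlet space.

\begin{theorem}\label{T:4}
Put $\tau_n=\bigl(2^n\sum_{k\in Z_n}|c_{k+1}-c_k|^2\bigr)^{1/2}$ and let $1<q<\infty$. Then $T_c$ is bounded, compact, or in $\mathcal S^q$ if and only if the sequences $c$ and $\tau$ are both bounded, both tend to zero, or are both in $\ell^q$, respectively.
\end{theorem}

\section{Reduction to dyadic intervals}\label{S:reduction}
Define $W\colon\ell^2\to\ell^2$ by
\[
(Wf)(j)=f(j)-\tfrac12 f(\lfloor j/2\rfloor).
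\]
The sequence $(f(\lfloor j/2\rfloor))_j$ lists each term of $f$ twice. Therefore $\|I-W\|=1/\sqrt2<1$, and $W$ is invertible. For the same reason,
\[
\sum_{j=0}^k f(\lfloor j/2\rfloor)=\sum_{0\le j<k/2}f(j)+\sum_{0\le j\le k/2}f(j),
\]
and so, for all $f\in\ell^2$ and $k\in\mathbb N$,
\begin{equation}\label{E:window}
(R_\alpha Wf)(k)=\frac{\alpha_k}{2}\biggl(\,\sum_{k/2\le j\le k}f(j)+\sum_{k/2<j\le k}f(j)\biggr).
\end{equation}
When $k\in Z_n$, the right side involves only the values of $f$ on
\[
J_n=[2^{n-1},2^{n+1})\cap\mathbb N .
\]

\begin{definition}
For $n\in\mathbb N$, let $B_n\colon\ell^2(J_n)\to\ell^2(Z_n)$ be the finite matrix given by \eqref{E:window}.
\end{definition}

\begin{lemma}\label{L:reduction}
Let $0<q<\infty$. Then $R_\alpha$ is bounded, compact, or in $\mathcal S^q$ if and only if, respectively,
\[
\sup_n\|B_n\|<\infty,\qquad \|B_n\|\to0,\qquad\text{or}\qquad\sum_n\|B_n\|_{\mathcal S^q}^q<\infty .
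\]
\end{lemma}

\begin{proof}
Since $W$ is invertible, $R_\alpha$ belongs to one of the ideals in \ref{F:ideal} exactly when $R_\alpha W$ does. The intervals $J_n$ with $n$ of a given parity are pairwise disjoint. Sorting the rows into three groups thus gives
\begin{equation}\label{E:split}
R_\alpha W=E+\bigoplus_{n\text{ even}}B_n+\bigoplus_{n\text{ odd}}B_n ,
\end{equation}
where $E$ has the single entry $\alpha_0/2$ in position $(0,0)$. Each summand is $R_\alpha W$ followed by a coordinate projection. Hence $R_\alpha W$ is in the ideal exactly when both direct sums are, and \ref{F:sum} applies.
\end{proof}

\section{Boundedness, compactness and Schatten class of $R_\alpha$}\label{S:Schatten}
It remains to find the size of one block.

\begin{lemma}\label{L:block}
For $1<q<\infty$ there is a constant $C_q$, depending only on $q$, such that
\[
\frac{\sigma_n}{2\sqrt2}\le\|B_n\|\le\|B_n\|_{\mathcal S^q}\le C_q\,\sigma_n,\qquad n\in\mathbb N .
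\]
\end{lemma}

\begin{proof}
Let $N=\#J_n\le2^{n+1}$, and take the orthonormal basis
\[
u_m(j)=N^{-1/2}e^{2\pi imj/N},\qquad -N/2<m\le N/2,
\]
of $\ell^2(J_n)$. For $k\in Z_n$, formula \eqref{E:window} gives
\[
|(B_nu_0)(k)|=\frac{k+1}{2\sqrt N}\,|\alpha_k|\ge\frac{2^{n/2}}{2\sqrt2}\,|\alpha_k| ,
\]
which proves the lower bound.

For $m\ne0$, the values of $u_m$ form a geometric progression. Their sum over any subinterval of $J_n$ therefore has modulus at most
\[
\frac{N^{-1/2}}{|\sin(\pi m/N)|}\le\frac{\sqrt N}{2|m|}\le\frac{\sqrt N}{1+|m|}.
\]
The final bound also holds for $m=0$. By \eqref{E:window},
\begin{equation}\label{E:test}
\|B_nu_m\|_2\le\frac{\sqrt2\,\sigma_n}{1+|m|}\qquad\text{for all }m .
\end{equation}
Put $r=\min(q,2)$, and choose an orthonormal basis $(v_l)$ of $\ell^2(J_n)$ with $B_n^*B_nv_l=s_l^2v_l$, $s_l\geq0$. Since $x^{r/2}$ is concave,
\[
\sum_l s_l^r\,|\langle u_m,v_l\rangle|^2\le\biggl(\sum_l s_l^2\,|\langle u_m,v_l\rangle|^2\biggr)^{\frac r2}=\|B_nu_m\|_2^r .
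\]
Summing over $m$ and using \eqref{E:test}, we get
\[
\|B_n\|_{\mathcal S^q}^r\le\sum_l s_l^r\le(\sqrt2\,\sigma_n)^r\sum_{m\in\mathbb Z}\frac1{(1+|m|)^r}.
\]
The series converges because $r>1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:1}, \ref{T:2} and \ref{T:3}]
By Lemma \ref{L:block}, each norm of $B_n$ in Lemma \ref{L:reduction} may be replaced by $\sigma_n$. This is (i)$\iff$(iii) in all three theorems, and (ii)$\iff$(iii) is \eqref{E:spaces}.
\end{proof}

The proof is quantitative. As $\|W\|\le2$ and $\|W^{-1}\|\le4$, the splitting \eqref{E:split} and Lemma \ref{L:block} show that $\|R_\alpha\|_{\mathcal S^q}$ is comparable to $|\alpha_0|+\|\sigma\|_{\ell^q}$, with constants depending only on $q\in(1,\infty)$.

\section{Proof of Theorem \ref{T:4}}
This deduction follows \cite[Section 6]{BDS} and is included for completeness.

\begin{proof}
The diagonal of a bounded, compact, or $\mathcal S^q$ operator is, respectively, bounded, convergent to zero, or in $\ell^q$; see \cite[Chapter 1]{Zhu}. So the condition on $c$ is necessary, and we may assume it. The diagonal matrix $D$ with entries $\overline{c_k}$ then lies in the ideal under consideration.

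Let $S$ be the forward shift and set $\alpha_k=\overline{c_{k+1}-c_k}$. Comparing entries, the conjugate transpose of $T_c$ is
\[
T_c^*=D+SR_\alpha .
\]
Our ideals are closed under adjoints, and $S^*S=I$. Hence $T_c$ is in the ideal exactly when $R_\alpha$ is. Boundedness of either $R_\alpha$ or $\tau$ forces $\alpha\in\ell^2$, so Theorems \ref{T:1}--\ref{T:3} apply, with $\sigma=\tau$.
\end{proof}

\section{Conclusion}
In the proof of (i)$\iff$(iii) in Theorem \ref{T:3}, the hypothesis $q>1$ was used only to sum the last series in Lemma \ref{L:block}. Lemma \ref{L:reduction} and the lower bound for $\|B_n\|$ do not need it. Thus $R_\alpha\in\mathcal S^q$ implies $\sigma\in\ell^q$ for every $q>0$, which is the necessary condition in \cite[Theorem 5.5]{BDS}. For $q\le1$, Lemma \ref{L:reduction} reduces the problem to the finite matrices $B_n$, but we do not claim an explicit criterion in that range.

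The argument also recovers \cite[Theorem 1.3]{BDS2}, on factorable matrices $Ff=R_\alpha(\beta f)$ with $\alpha\in\ell^2$ and $|\beta_j|$ comparable to $(j+1)^\delta$, $\delta>-\frac12$. After discarding one column and multiplying by an invertible diagonal operator, we may work on the subspace $f(0)=0$ and assume that $\beta=2^{\delta n}$ on $Z_n$. On this subspace put
\[
(W_\delta f)(j)=f(j)-2^{-1-\delta}f(\lfloor j/2\rfloor).
\]
Then $\|I-W_\delta\|=2^{-\frac12-\delta}<1$ and $FW_\delta f=R_\alpha W(\beta f)$. The blocks of $FW_\delta$ are therefore the $B_n$, with columns multiplied by numbers comparable to $2^{\delta n}$. Consequently, for $1<q<\infty$, we have $F\in\mathcal S^q$ if and only if $(2^{\delta n}\sigma_n)_n\in\ell^q$.

\end{document}
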